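\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}\newcommand{\cZ}{\mathcal Z}
\newcommand{\sZ}{\mathsf Z}\newcommand{\sS}{\mathsf S}
\newcommand{\one}{\mathbf 1}\newcommand{\CC}{\mathbb C}
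\newcommand{\ZZ}{\mathbb Z}\newcommand{\Fib}{\mathrm{Fib}}
\renewcommand{\Vec}{\mathsf{Vec}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ptr}{ptr}\DeclareMathOperator{\BrPic}{BrPic}

\title[Composites of arbitrary fusion categories]
{Finite Fields, Real Quadratic Units, and\\ Composites of Arbitrary Fusion Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M20; Secondary 20E42, 20C08, 46L37}
\keywords{Fusion category, Bruhat decomposition, building, Hecke algebra,
real quadratic unit, amalgam}

\begin{document}
\begin{abstract}
We prove a counterpart for fusion categories of Tits's theorem on finite
buildings. Let a pseudo-unitary fusion category have a thick Bruhat
decomposition of irreducible type and rank at least two, over an arbitrary
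subcategory. Then either the decomposition comes from a finite group acting
on a building, or all its cells are invertible bimodule categories. In types
ADE of rank at least three, the Hecke parameter is a prime power in the first
case and a real quadratic unit of norm one in the second. Types $H_3$ and $H_4$
do not occur. Over the trivial subcategory, the only non-pointed examples are
the ADE Fibonacci categories of He and Liu. We also solve the simultaneous
realization problem in nonpositive curvature: arbitrary pairwise composites of
arbitrary fusion categories embed in one semisimple tensor category whenever
no triple of angles is spherical.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{composite} of fusion categories $\cA_s$, $s\in S$, is a tensor category
generated by full copies of these \emph{seeds}. He and Liu \cite{HL} proposed
classifying composites, and did so when every seed is the Fibonacci category
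$\Fib$. They found a fusion category $\cC_0(W)$ for each Weyl group $W$ of type
ADE. Its fusion algebra is the Hecke algebra of $W$ at $q=(3+\sqrt5)/2$. It
thus resembles a finite group of Lie type, with a real quadratic unit in the
place of the order of the field. Schopieray \cite{Sch} has since proposed
modular data of Lie type at other real quadratic units.

This raises two questions about general seeds. First, which seeds can be
composed along a Dynkin diagram, and which numbers can play the role of $q$?
For groups the answer is Tits's theorem that finite thick irreducible buildings
of rank at least three come from finite fields \cite{Tits}. Second, when can
prescribed composites of pairs be realized together, and is the resulting
associator unique? This is asked in the last section of \cite{HL}. We treat
both questions with no assumption on the fusion rules of the seeds.

\subsection{The main theorems}
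The following definition involves only fusion rules. It allows the seeds to
share a subcategory, which plays the role of a Borel subgroup.

\begin{definition}\label{def:bruhat}
Let $(W,S)$ be a finite Coxeter system. A \emph{Bruhat decomposition} of type
$W$ of a fusion category $\cC$ is a decomposition
$\cC=\bigoplus_{w\in W}\cC_w$ into nonzero linear subcategories such that:
\begin{enumerate}
\item the \emph{base} $\cB=\cC_e$ and the \emph{seeds}
$\cA_s=\cC_e\oplus\cC_s$, $s\in S$, are fusion subcategories;
\item if $\ell(sw)>\ell(w)$, the simple objects of $\cC_{sw}$ are exactly the
simple summands of the products $X\otimes Y$ with $X\in\cC_s$ and $Y\in\cC_w$.
\end{enumerate}
Its \emph{parameters} are defined by
$1+q_s=\operatorname{FPdim}\cA_s/\operatorname{FPdim}\cB$. It is \emph{thick}
if every $q_s>1$. Its \emph{rank} is $|S|$.
\end{definition}

If a finite group $G$ acts chamber-transitively on a building, for instance
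through a $BN$-pair, then $\Vec_G^\omega$ has a Bruhat decomposition. Its base
comes from the stabilizer of a chamber. The category $\cC_0(W)$ has one with
base $\Vec$.

\medskip\noindent\textbf{I. The dichotomy.}
The inclusion $\cB\subset\cC$ determines a connected \'etale algebra $F$ in the
Drinfeld center $\cZ(\cC)$ (Section~\ref{subsec:etale}). We call it the
\emph{flag algebra}.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $\cC$ be a pseudo-unitary fusion category with a thick Bruhat decomposition
of irreducible type $W$ and rank at least two. Exactly one of the following
holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The algebra $F$ generates a Tannakian subcategory
$\Rep(G)\subset\cZ(\cC)$. It is the algebra of functions on the chambers of a
finite thick building of type $W$ with parameters $q_s$, on which $G$ acts
faithfully and chamber-transitively. In particular, $\cC$ is Morita equivalent
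to a faithfully $G$-graded fusion category.
\item Every $\cC_w$ is an invertible $\cB$-bimodule category, and
$w\mapsto\cC_w$ is a homomorphism $W\to\BrPic(\cB)$. Every $q_s$ is an
irrational algebraic unit.
\end{enumerate}
\end{theorem}

\medskip\noindent\textbf{II. The possible parameters.}

\begin{theorem}[Real quadratic units]\label{thm:arithmetic}
Keep the hypotheses of Theorem~\ref{thm:dichotomy}.
\begin{enumerate}
\item In case \textup{(b)}, if $m_{st}=3$, then $q_s=q_t$ and
$q_s+q_s^{-1}\in\ZZ$.
\item The type $W$ is neither $H_3$ nor $H_4$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tits}
Suppose in addition that $W$ has type ADE and rank at least three. Then all
$q_s$ equal one number $q$, and one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $q$ is a prime power, and $F$ is the algebra of functions on the flag
variety of the Chevalley group of type $W$ over $\mathbb F_q$.
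\item $q=\frac12\bigl(k+\sqrt{k^2-4}\bigr)$ for an integer $k\ge3$, and the
cells are invertible. The generic degrees of $W$, evaluated at $q$, are
dimensions of simple objects of $\cZ(\cC)$.
\end{enumerate}
\end{corollary}

\medskip\noindent\textbf{III. Classification over the trivial base.}
When the seeds meet trivially, as in \cite{HL}, the dichotomy determines them.

\begin{theorem}[Characterization of the Fibonacci family]\label{thm:trivial}
Keep the hypotheses of Theorem~\ref{thm:dichotomy}, and let $\cB=\Vec$. Then
either $\cC\simeq\Vec_G^\omega$ for a group $G$ acting simply transitively on
the chambers of a thick building, or $W$ has type ADE, every seed is $\Fib$,
and $\cC\simeq\cC_0(W)$.
\end{theorem}

\medskip\noindent\textbf{IV. Simultaneous realization.}
Here a tensor category is semisimple and rigid, with simple unit and
finite-dimensional Hom spaces. It may have infinitely many simple objects.
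Suppose that $\cA_s$ and $\cA_t$ are full tensor subcategories of a tensor
category $\cA_{st}$. An \emph{alternating word} is a product of nonunit simple
objects taken alternately from $\cA_s$ and $\cA_t$. We say that $\cA_{st}$ has
\emph{angle at most $\pi/m$} if no nonempty alternating word of length less
than $2m$ contains $\one$.

\begin{theorem}[Realization in nonpositive curvature]\label{thm:realization}
Let $(m_{st})$ be a Coxeter matrix on a finite set $S$ such that
\begin{equation}\label{eq:npc}
\frac1{m_{st}}+\frac1{m_{tu}}+\frac1{m_{us}}\le1
\qquad\text{for all distinct }s,t,u\in S.
\end{equation}
Let $\cA_s\ne\Vec$ be arbitrary fusion categories. For each pair with
$m_{st}<\infty$, let $\cA_{st}$ be any composite of $\cA_s$ and $\cA_t$ with
angle at most $\pi/m_{st}$. Then there is a composite $\cU$ of the $\cA_s$ with
the following properties.
\begin{enumerate}
\item Every $\cA_{st}$ embeds fully faithfully in $\cU$, compatibly with the
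seeds.
\item Every composite satisfying \textup{(i)} is a quotient of $\cU$. If it has
the same marked fusion rules, it is equivalent to $\cU$, compatibly with the
embeddings.
\item If $|S|\ge3$, then $\cU$ has infinitely many simple objects.
\item If the given categories and inclusions are unitary, so is $\cU$.
\end{enumerate}
\end{theorem}

\subsection{Proof strategy}
Each cell $\cC_w$ is a $\cB$-bimodule category, and so has a modular invariant
matrix. The vacuum column $U_w$ of this matrix equals $\one$ exactly when the
cell is invertible. The two longest cells form a bimodule category over two
seeds which is induced from the base on both sides. This forces its vacuum
column to braid trivially with the \'etale algebra of the seed. A computation
with the braid relation shows that this column is large as soon as
$U_t\ne\one$ at a neighbouring vertex $t$. Trivial braiding then spreads
through the diagram, and Deligne's theorem produces the group.

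In the invertible case, the Galois invariance of two ideals produces an
algebraic integer all of whose conjugates lie in the open unit disc. Its
vanishing says that $q+q^{-1}$ is rational.

For Theorem~\ref{thm:realization} we define $\cU$ by generators and relations.
We build a semisimple $\cU$-module category by induction along the Coxeter
group, and show that $\cU$ is a retract of it.

\subsection{Relation to earlier work}
The existence and uniqueness of $\cC_0(W)$ are due to He and Liu \cite{HL}. We
use them only in the last step of Theorem~\ref{thm:trivial}. Their companion
paper \cite{HL2} excludes the dihedral Fibonacci rings with $m\ge4$ by means of
Ostrik's theorem on formal codegrees \cite{O09}. Our exclusion of $H_3$ follows
that idea. Schopieray \cite{Sch} takes a real quadratic unit as input, and
conjectures that his modular data come with an \'etale algebra analogous to the
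functions on $G/B$. Corollary~\ref{cor:tits} goes in the converse direction: it
derives the quadratic unit from the Bruhat decomposition.

The use of Hecke algebras to constrain generalized polygons goes back to
Feit--Higman and Kilmoyer--Solomon \cite{FH,KS}. Lemma~\ref{lem:opposite} is
modelled on the perspectivity between opposite panels of a building. Modular
invariant matrices of the kind used here come from $\alpha$-induction
\cite{BEK}.

For groups, Theorem~\ref{thm:realization} is the theorem of Gersten and
Stallings \cite{St}, as extended by Corson \cite{Co}; see also \cite{CL}. When
all $m_{st}=\infty$ it gives Yamagami's free product \cite{Ya}. Building the
module one residue at a time is suggested by the free constructions of
buildings in \cite{Ro}.

\subsection{Organization}
Section~\ref{sec:prelim} collects the facts about bimodule categories and
Bruhat cells. Section~\ref{sec:opposite} proves the two lemmas behind the
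dichotomy, which is completed in Section~\ref{sec:dichotomy}.
Section~\ref{sec:arithmetic} treats the parameters and the trivial base.
Section~\ref{sec:realization} proves Theorem~\ref{thm:realization}.
Section~\ref{sec:discussion} discusses the hypotheses and what is left open.

\section{Bimodule categories and Bruhat cells}\label{sec:prelim}

\subsection{Conventions}
We work over $\CC$ and refer to \cite{EGNO} for standard facts. Until the end
of Section~\ref{sec:arithmetic}, fusion categories are pseudo-unitary. They
carry the spherical structure whose dimension function $d$ is the
Frobenius--Perron dimension. For a fusion subcategory $\cQ\subset\cC$, put
\[
e_\cQ=\frac1{\dim\cQ}\sum_{Y\in\Irr\cQ}d(Y)\,Y\ \in K_0(\cC)\otimes\CC.
\]
Left multiplication by $e_\cQ$ is a projection. Its image is spanned by the
sums $\sum d(X)X$ taken over the indecomposable left $\cQ$-module summands of
$\cC$.

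Let $R(\cP)=K_0(\cZ(\cP))\otimes\CC$, with the simple objects as an orthonormal
basis. Let $h(V,V')$ be the trace of the double braiding, and put
$\sS V=(\dim\cP)^{-1}\sum_{V'}h(V,V')V'$. The operator $\sS$ is invertible. We
use two standard facts.
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=3em]
\item For simple $V$, the map $X\mapsto h(X,V)/d(V)$ is a character of the
fusion ring, so its values on objects are algebraic integers. If $X$ is
self-dual, $\sS V$ is an eigenvector of multiplication by $X$ with this
eigenvalue.
\item Objects $V,V'$ \emph{centralize} each other, meaning that their double
braiding is the identity, if and only if $h(V,V')=d(V)d(V')$
\cite[Proposition~2.5]{Mu}. The objects centralizing a given object form a
fusion subcategory.
\end{enumerate}

Let $\cB$ be a fusion subcategory of a tensor category $\cA$, and let $\cN$ be
a semisimple right $\cB$-module category. Each indecomposable summand of $\cN$
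is the category of modules in $\cB$ over a separable algebra. The induced
category $\cN\boxtimes_\cB\cA$ is obtained by taking modules in $\cA$ instead.
It is semisimple, every object is a summand of a sum of objects $n\boxtimes x$,
and
\begin{equation}\label{eq:induced}
\Hom(n\boxtimes x,\,n'\boxtimes x')
=\Hom_\cN\bigl(n,\,n'\otimes(x'\otimes x^*)_\cB\bigr).
\end{equation}
Here the subscript denotes the largest summand lying in $\cB$. This paragraph
does not need pseudo-unitarity.

\subsection{Modular invariant matrices}
Let $\cK$ be a finite semisimple $\cP$--$\cQ$ bimodule category. Objects
$V\in\cZ(\cP)$ and $V'\in\cZ(\cQ)$ give bimodule endofunctors $V\otimes-$ and
$-\otimes V'$ of $\cK$. Define $\sZ_\cK\colon R(\cQ)\to R(\cP)$ by
\[
\langle V,\sZ_\cK V'\rangle=\dim\Hom(V\otimes-,\ -\otimes V'),
\]
where the Hom space consists of bimodule natural transformations. The next
proposition assembles known results.

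\begin{proposition}\label{prop:Z}
\leavevmode
\begin{enumerate}
\item $\sZ_{\cK\oplus\cK'}=\sZ_\cK+\sZ_{\cK'}$ and
$\sZ_{\cK\boxtimes_\cQ\cL}=\sZ_\cK\sZ_\cL$. The regular bimodule gives the
identity.
\item $\sS\,\sZ_\cK=\sZ_\cK\,\sS$.
\item $\langle\one,\sZ_\cK\one\rangle$ is the number of indecomposable summands
of $\cK$. If $\cP=\cQ$, then $\cK$ is invertible if and only if
$\sZ_\cK\one=\one$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Only the product formula needs comment. By \cite[Theorem~3.1.7]{KZ}, the
category of bimodule endofunctors of $\cK\boxtimes_\cQ\cL$ is the tensor
product over $\cZ(\cQ)$ of those of $\cK$ and $\cL$. In such a product,
\[
\Hom(x\boxtimes y,x'\boxtimes y')
=\bigoplus_{U\in\Irr\cZ(\cQ)}\Hom(x,x'U)\otimes\Hom(Uy,y').
\]
Take $x=V\otimes-$, $y'=-\otimes V'$, and identity functors for $x'$ and $y$.

(ii) For indecomposable $\cK$, the entries of $\sZ_\cK$ are the multiplicities
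in the Lagrangian algebra of $\cK$ in
$\cZ(\cP)\boxtimes\cZ(\cQ)^{\mathrm{rev}}$ \cite[Proposition~4.8]{DMNO}. The
class of a Lagrangian algebra is fixed by the $S$-matrix
\cite[Theorem~3.4]{KR}.

(iii) The first assertion is clear. If $\cP=\cQ$, then (ii) gives
$d(\sZ_\cK\one)=d(\sZ_\cK^t\one)$. So $\sZ_\cK\one=\one$ says that $\cK$ is
indecomposable and that its Lagrangian algebra meets both factors trivially.
Such algebras are exactly the graphs of braided autoequivalences
\cite[Theorem~3.6]{DNO}. These correspond to the invertible bimodule categories
\cite[Theorem~1.1]{ENO10}.
\end{proof}

\subsection{The \'etale algebra of a subcategory}\label{subsec:etale}
Let $\cB\subset\cP$ be a fusion subcategory. Let $I\colon R(\cB)\to R(\cP)$ be
the matrix of $\cP$ as a $\cP$--$\cB$ bimodule. Its transpose $I^t$ is the
matrix of $\cP$ as a $\cB$--$\cP$ bimodule.

By \cite[Theorem~4.10]{DMNO}, the object $A=I\one$ is a connected \'etale
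subalgebra of the canonical Lagrangian algebra of $\cZ(\cP)$, with
$d(A)=\dim\cP/\dim\cB$. It is self-dual and has trivial twist. The category of
$\cP$--$\cB$ bimodule endofunctors of $\cP$ is the category of $A$-modules, and
$V\otimes-$ is the free module $V\otimes A$. The local modules form $\cZ(\cB)$,
and $Ib$ is the object underlying the local module $b$. Thus, for a nonzero
object $b\in\cZ(\cB)$,
\begin{equation}\label{eq:I}
I^t\one=\one,\qquad d(Ib)=d(A)d(b),\qquad A\subset Ib\otimes(Ib)^*.
\end{equation}
The last inclusion holds because $A$ is a summand of the tensor product over
$A$. Proposition~\ref{prop:Z}(ii) gives
\begin{equation}\label{eq:local}
d(I^tV)=\dim\cB\,\langle I\sS\one,V\rangle
=\dim\cB\,\langle\sS A,V\rangle=\frac{h(A,V)}{d(A)}.
\end{equation}
By (S2), \emph{an object $V$ centralizes $A$ if and only if $d(I^tV)=d(V)$}.

\subsection{Partial traces}\label{subsec:traces}
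Let $\cP\subset\cC$ be a fusion subcategory and let $V\in\cZ(\cP)$. Let $H(V)$
be the space of natural transformations $\phi_X\colon V\otimes X\to X$,
$X\in\cC$, of left $\cP$-module functors. The fusion ring of $\cC$ acts on
$H(V)$ by right partial traces:
\begin{equation}\label{eq:action}
(Y\cdot\phi)_X=\ptr_Y(\phi_{X\otimes Y}).
\end{equation}

\begin{lemma}\label{lem:average}
For a fusion subcategory $\cQ\subset\cC$, the idempotent $e_\cQ$ projects
$H(V)$ onto the space of $\cP$--$\cQ$ bimodule transformations.
\end{lemma}
\begin{proof}
Bimodule transformations satisfy $\phi_{X\otimes Y}=\phi_X\otimes\id_Y$ for
$Y\in\cQ$, so they are fixed by $e_\cQ$. The converse is the usual handle
slide. For $Q\in\cQ$, expand
$\sum_Yd(Y)\ptr_Y(\phi_{X\otimes Q\otimes Y})$ by decomposing $Q\otimes Y$ into
simple objects $Y'\in\cQ$, and use naturality of $\phi$. For fixed $Y'$, the
sum over $Y$ and over the fusion vertices is $d(Y')$ times the resolution of
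the identity of $Q^*\otimes Y'$. The result is
$\sum_{Y'}d(Y')\ptr_{Y'}(\phi_{X\otimes Y'})\otimes\id_Q$.
\end{proof}

\subsection{Bruhat cells and the Hecke algebra}
Fix a Bruhat decomposition of $\cC$. For any reduced word $w=s_1\cdots s_k$,
the simple objects of $\cC_w$ are the simple summands of objects in
$\cC_{s_1}\otimes\cdots\otimes\cC_{s_k}$. Hence each cell is a $\cB$-bimodule
category, and the right-handed form of Definition~\ref{def:bruhat}(ii) holds.
For $J\subset S$, the cells indexed by $W_J$ form a fusion subcategory $\cC_J$
with a Bruhat decomposition of type $W_J$. Put
\[
T_w=\frac1{\dim\cB}\sum_{X\in\Irr\cC_w}d(X)\,X,\qquad q_w=d(T_w).
\]

\begin{lemma}\label{lem:cells}
If $\ell(sw)>\ell(w)$, multiplication is an equivalence
$\cA_s\boxtimes_\cB\cC_w\simeq\cC_w\oplus\cC_{sw}$, and $T_sT_w=T_{sw}$. The
right-handed statements also hold. Moreover,
\begin{equation}\label{eq:quadratic}
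T_e+T_s=(1+q_s)e_{\cA_s},\qquad T_s^2=q_sT_e+(q_s-1)T_s.
\end{equation}
\end{lemma}
\begin{proof}
For $a,a'\in\cA_s$ and $x,x'\in\cC_w$ we have
\[
\Hom(a\otimes x,a'\otimes x')=\Hom(x,a^*\otimes a'\otimes x')
=\Hom\bigl(x,(a^*\otimes a')_\cB\otimes x'\bigr),
\]
since $\cC_s\otimes\cC_w\subset\cC_{sw}$. By the left-handed form of
\eqref{eq:induced}, multiplication is fully faithful. It is dominant by
definition, so it is an equivalence.

The first identity in \eqref{eq:quadratic} is immediate, and implies the
second. Now $T_w+T_sT_w$ and $T_w+T_{sw}$ are both fixed by $e_{\cA_s}$. Their
difference is supported on $\cC_{sw}$, whereas every indecomposable
$\cA_s$-summand of $\cC_w\oplus\cC_{sw}$ meets $\cC_w$. So the difference is
zero.
\end{proof}

Thus the $T_w$ span a copy of the Hecke algebra of $W$, with unit $T_e=e_\cB$.
Let $I_s$ and $A_s=I_s\one$ be attached to $\cB\subset\cA_s$ as in
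Section~\ref{subsec:etale}. Put
\[
\sZ_w=\sZ_{\cC_w},\qquad U_w=\sZ_w\one\in\cZ(\cB).
\]
By Proposition~\ref{prop:Z} and Lemma~\ref{lem:cells},
\begin{equation}\label{eq:Zw}
I_s^tI_s=\id+\sZ_s,\qquad \one\subset U_w,\qquad
\sZ_x\sZ_y=\sZ_{xy}\quad\text{if }\ell(xy)=\ell(x)+\ell(y).
\end{equation}

\section{Opposite panels and trivial braiding}\label{sec:opposite}
Call a vertex $s\in S$ \emph{classical} if $A_s$ centralizes itself. This
depends only on the inclusion $\cB\subset\cA_s$. Since $I_s^tA_s=\one+U_s$,
equation \eqref{eq:local} shows that
\begin{equation}\label{eq:classical}
s\text{ is classical}\quad\Longleftrightarrow\quad d(U_s)=q_s.
\end{equation}
We shall show that a noninvertible cell makes the neighbouring vertices
classical.

\subsection{The opposite panel}
Let $w_0$ be the longest element of $W$. Fix $s\in S$, and put
$s'=w_0sw_0\in S$ and $v=sw_0=w_0s'$. By Lemma~\ref{lem:cells},
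$\cK=\cC_v\oplus\cC_{w_0}$ is an $\cA_s$--$\cA_{s'}$ bimodule category, and
\begin{equation}\label{eq:both}
\cA_s\boxtimes_\cB\cC_v\ \simeq\ \cK\ \simeq\ \cC_v\boxtimes_\cB\cA_{s'}.
\end{equation}
Put $O_s=\sZ_\cK\one\in\cZ(\cA_s)$.

\begin{lemma}\label{lem:opposite}
The object $O_s$ centralizes $A_s$, and $I_s^tO_s=U_v$.
\end{lemma}
\begin{proof}
The second equivalence in \eqref{eq:both} gives
$I_s^t\sZ_\cK=\sZ_vI_{s'}^t$. Applying this to $\one$ gives $I_s^tO_s=U_v$.

Let $\mu_s\colon\cA_s\boxtimes_\cB\cA_s\to\cA_s$ be multiplication, with right
adjoint $\mu_s^R$. For $V\in\cZ(\cA_s)$, adjunction identifies the bimodule
transformations $\mu_s\mu_s^R\to V\otimes-$ with the bimodule transformations
$\mu_s\to V\otimes\mu_s$. These are the $\cA_s$--$\cB$ bimodule transformations
$\mathrm{Id}\to V\otimes-$ on $\cA_s$, a space of dimension
$\langle A_s,V\rangle$. Every bimodule endofunctor of $\cA_s$ is given by an
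object of the center, so $\mu_s\mu_s^R\cong A_s\otimes-$.

Now consider the multiplication functor
\[
\mu\colon\cA_s\boxtimes_\cB\cC_v\boxtimes_\cB\cA_{s'}\longrightarrow\cK.
\]
By \eqref{eq:both} it can be identified both with
$\mu_s\boxtimes_{\cA_s}\mathrm{Id}_\cK$ and with
$\mathrm{Id}_\cK\boxtimes_{\cA_{s'}}\mu_{s'}$. Therefore
\[
A_s\otimes-\ \cong\ \mu\mu^R\ \cong\ -\otimes A_{s'}
\]
as bimodule endofunctors of $\cK$. In particular $d(A_s)=d(A_{s'})$. Both
algebras are self-dual, so the definition of $\sZ_\cK$ gives
$A_s\cdot\sZ_\cK x=\sZ_\cK(A_{s'}\cdot x)$ for all $x\in R(\cA_{s'})$.

Take $x=\sS\one$. By (S1) and Proposition~\ref{prop:Z}(ii), the vector
$\sZ_\cK\sS\one=\sS O_s$ is an eigenvector of multiplication by $A_s$ with
eigenvalue $d(A_s)$. The vectors $\sS V$ form a basis of eigenvectors. Hence
$h(A_s,V)/d(V)=d(A_s)$ for each simple $V\subset O_s$, and (S2) applies.
\end{proof}

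\subsection{Propagation along an edge}

\begin{lemma}\label{lem:propagation}
If $m_{st}\ge3$ and $U_t\ne\one$, then $s$ is classical.
\end{lemma}
\begin{proof}
Replace $\cC$ by $\cC_{\{s,t\}}$, and put $m=m_{st}$. Write $U_t=\one\oplus b$
with $b\ne0$. We claim that every simple summand $V$ of $I_sb$ occurs in $O_s$.
Granting this, $I_sb$ centralizes $A_s$ by Lemma~\ref{lem:opposite}. So does
$I_sb\otimes(I_sb)^*$, which contains $A_s$ by \eqref{eq:I}. This proves the
lemma.

To prove the claim, let $r_i=t$ for odd $i$ and $r_i=s$ for even $i$. Put
$x_i=r_1\cdots r_i$. As an $\cA_s$--$\cB$ bimodule category,
\[
\cC=\bigoplus_{i=0}^{m-1}\cL_i,\qquad
\cL_i=\cC_{x_i}\oplus\cC_{sx_i}\simeq\cA_s\boxtimes_\cB\cC_{x_i}.
\]
Here $\cL_{m-1}=\cK$ and $s'=r_m$. Form $H(V)$ as in
Section~\ref{subsec:traces}, with $\cP=\cA_s$. The Hecke algebra acts on
$e_\cB H(V)=\bigoplus_iH_i$, where $H_i$ consists of the transformations
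supported on $\cL_i$. Lemma~\ref{lem:average} gives
\begin{equation}\label{eq:dims}
\dim H_i=\langle V,I_sU_{x_i}\rangle,\qquad
\dim e_{\cA_{r_m}}H_{m-1}=\langle V,O_s\rangle.
\end{equation}
If $\phi$ is supported on $\cL_{i-1}$, then \eqref{eq:action} shows that
$Y\cdot\phi$ is supported on the summands of $\cL_{i-1}\otimes Y^*$. Since
$\cL_{i-1}\otimes\cC_{r_i}\subset\cL_i$, we obtain
\begin{equation}\label{eq:up}
T_{r_i}H_{i-1}\subset H_i\qquad(1\le i\le m-1).
\end{equation}

An element of $e_{\cA_t}H_1$ is supported on $\cL_0\oplus\cL_1$ and respects the
right action of $\cA_t$. It is therefore determined by its restriction to
$\cL_0$, so $\dim e_{\cA_t}H_1\le\dim H_0$. On the other hand,
\[
\dim H_1=\dim H_0+\langle V,I_sb\rangle>\dim H_0.
\]
Hence there is a nonzero $\eta_1\in H_1$ with $e_{\cA_t}\eta_1=0$, that is,
$T_{r_1}\eta_1=-\eta_1$. Put $\eta_i=T_{r_i}\eta_{i-1}$ for $2\le i\le m-1$.
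Each $T_r$ is invertible by \eqref{eq:quadratic}, so $\eta_i$ is a nonzero
element of $H_i$ by \eqref{eq:up}.

Suppose that $V$ does not occur in $O_s$. By \eqref{eq:dims}, $T_{r_m}$ then
acts as $-1$ on $H_{m-1}$. Apply the two sides of the braid relation to
$\eta_1$, using $r_{m+1}=r_{m-1}$:
\begin{align*}
T_{r_m}\cdots T_{r_2}T_{r_1}\,\eta_1&=-T_{r_m}\eta_{m-1}
=\eta_{m-1}=T_{r_{m-1}}\eta_{m-2},\\
T_{r_{m+1}}T_{r_m}\cdots T_{r_2}\,\eta_1&=-T_{r_{m-1}}\eta_{m-1}.
\end{align*}
The vector $\eta_{m-2}$ is defined because $m\ge3$. It follows that
$\eta_{m-2}=-\eta_{m-1}$. This is impossible, since these are nonzero vectors
in different summands. The claim follows.
\end{proof}

\section{The dichotomy}\label{sec:dichotomy}
Assume the hypotheses of Theorem~\ref{thm:dichotomy}. Suppose that
$U_t\ne\one$ for some $t$. By Lemma~\ref{lem:propagation}, each neighbour $s$
of $t$ is classical. Then $d(U_s)=q_s>1$ by \eqref{eq:classical}, so
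$U_s\ne\one$ and the lemma applies again. The diagram is connected and has at
least two vertices. We conclude:
\begin{equation}\label{eq:alternative}
\text{either every vertex is classical, or }U_s=\one\text{ for every }s.
\end{equation}
Let $I$ be the matrix attached to $\cB\subset\cC$, so that $F=I\one$.

\subsection{Recovering the group and the building}

\begin{proposition}\label{prop:classical}
If every vertex is classical, then Theorem~\ref{thm:dichotomy}\textup{(a)}
holds.
\end{proposition}
\begin{proof}
We first prove $d(U_w)=q_w$ by induction on $\ell(w)$. Let $w=sx$ with
$\ell(x)<\ell(w)$. Write $w_0=sxy$ with lengths adding, so that $v=sw_0=xy$. By
\eqref{eq:Zw} and Lemma~\ref{lem:opposite},
\[
U_x\subset\sZ_xU_y=U_v=I_s^tO_s.
\]
Thus each simple $b\subset U_x$ occurs in $I_s^tV$ for some simple
$V\subset O_s$. This means that the $A_s$-module $b$ is a summand of the free
module $V\otimes A_s$. Both $V$ and $A_s$ centralize $A_s$, and hence so does
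$I_sb$. By \eqref{eq:Zw}, \eqref{eq:local} and \eqref{eq:I},
\[
d(b)+d(\sZ_sb)=d(I_s^tI_sb)=d(I_sb)=(1+q_s)d(b).
\]
Summing over $b$ gives $d(U_w)=q_sd(U_x)=q_w$.

It follows that
\[
d(I^tF)=\sum_wd(U_w)=\sum_wq_w=d(F).
\]
So $F$ centralizes itself. The subcategory it generates is symmetric, with
trivial twists and positive dimensions. By Deligne's theorem
\cite[Section~9.9]{EGNO} it is $\Rep(G)$ for a finite group $G$. The connected
\'etale algebra $F$ is then $\Fun(\Delta)$ for a transitive $G$-set $\Delta$.
The action is faithful because $F$ generates $\Rep(G)$. The assertion about
Morita equivalence is \cite[Proposition~2.9]{ENO11}.

It remains to construct the building. Apply Section~\ref{subsec:traces} with
$\cP=\cC$. For $\cB\subset\cQ\subset\cC$, the functor $V\mapsto e_\cQ H(V)$ is
represented by the \'etale algebra $F_\cQ\subset F$ attached to
$\cQ\subset\cC$. The product is composition of transformations,
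$(\phi\psi)_X=\phi_X\circ(\id\otimes\psi_X)$. By Yoneda's lemma the Hecke
algebra acts on $F$, and $e_\cQ$ acts as a projection onto $F_\cQ$. This
projection is $F_\cQ$-linear, because a factor $\phi_X\otimes\id_Y$ can be
pulled out of a partial trace over $Y$.

The subalgebra $F_\cQ$ consists of the functions constant on the blocks of a
$G$-invariant partition of $\Delta$. The blocks have size $\dim\cQ/\dim\cB$. An
$F_\cQ$-linear projection onto $F_\cQ$ is a weighted average over each block.
It is $G$-equivariant and $G$ is transitive, so the weights are equal.

Call two distinct points of $\Delta$ $s$-adjacent if they lie in one block for
$\cQ=\cA_s$. By \eqref{eq:quadratic}, $T_s$ acts as the $s$-adjacency matrix.
So the entries of $T_w$ count galleries whose type is any fixed reduced word
for $w$. Also $\sum_wT_w=|\Delta|\,e_\cC$ acts as the matrix with all entries
one. Hence, for $c,c'\in\Delta$, there is exactly one $\delta(c,c')\in W$ with
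the following property: a gallery of a given reduced type joins $c$ to $c'$ if
and only if that type represents $\delta(c,c')$. This is the definition of a
building of type $W$ \cite[Chapter~3]{Ro}. Its $s$-panels have $1+q_s>2$
chambers, so it is thick.
\end{proof}

\subsection{Invertible cells}

\begin{proposition}\label{prop:invertible}
If $U_s=\one$ for every $s$, then Theorem~\ref{thm:dichotomy}\textup{(b)}
holds.
\end{proposition}
\begin{proof}
Each $\cC_s$ is invertible by Proposition~\ref{prop:Z}(iii). Duality identifies
$\cC_s$ with its opposite bimodule, so its class in $\BrPic(\cB)$ has square
one. By Lemma~\ref{lem:cells}, the product of these classes along any reduced
word for $w$ is $\cC_w$. This gives the braid relations and the homomorphism.

By \eqref{eq:Zw}, $\langle A_s,A_s\rangle=\langle\one,\one+U_s\rangle=2$. So
$A_s=\one\oplus X$ with $X$ simple and $d(X)=q_s$. Equation \eqref{eq:local}
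gives
\[
1+2q_s+h(X,X)=h(A_s,A_s)=2(1+q_s).
\]
Thus $h(X,X)=1$. By (S1), $q_s^{-1}=h(X,X)/d(X)$ is an algebraic integer. So
$q_s=d(X)$ is a unit, and it is irrational because $q_s>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Combine \eqref{eq:alternative} with Propositions~\ref{prop:classical}
and~\ref{prop:invertible}. The cases exclude each other because the parameters
are integers in (a) and irrational in (b).
\end{proof}

\section{Real quadratic units and classification}\label{sec:arithmetic}
An algebraic integer is a \emph{$d$-number} if it differs from each of its
Galois conjugates by a unit factor. A product or quotient of $d$-numbers which
is an algebraic integer is again a $d$-number.

Let $\tau$ be the coefficient of $\one$ on $K_0(\cC)\otimes\CC$. The
\emph{formal codegrees} $f_E$ are defined by $\tau=\sum_Ef_E^{-1}\chi_E$, where
$E$ runs over the irreducible representations. Ostrik proved that the formal
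codegrees of a fusion category, including its Frobenius--Perron dimension, are
$d$-numbers \cite[Theorem~1.2]{O09}. Each $\dim\cC/f_E$ is the dimension of a
simple object of $\cZ(\cC)$ \cite[Theorem~2.13]{O15}.

\begin{lemma}\label{lem:schur}
In case \textup{(b)}, let $c$ be a Schur element of the Hecke algebra of $W$
with parameters $q_s$. Then $c\dim\cB$ is a formal codegree of $\cC$.
\end{lemma}
\begin{proof}
Each $\cC_w$ is an indecomposable $\cB$-bimodule category, so $e_\cB Xe_\cB$ is
a multiple of $T_w$ for $X\in\cC_w$. Hence the Hecke algebra is the whole
corner $e_\cB(K_0(\cC)\otimes\CC)e_\cB$. Its irreducible representations are
the nonzero spaces $e_\cB E$, and these are pairwise inequivalent. Finally,
$\tau(T_w)=\delta_{w,e}/\dim\cB$, so $\tau$ restricts to the standard trace
divided by $\dim\cB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arithmetic}]
Applying $d$ to a braid relation of odd length gives $q_s=q_t$.

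(i) Put $q=q_s$ and $k=q+q^{-1}$. The numbers
\[
1+q=\frac{\dim\cA_s}{\dim\cB},\qquad
1+q+q^2=\frac{\dim\cC_{\{s,t\}}}{\dim\cA_s}
\]
are $d$-numbers. Since $q$ is a unit, so are $k+2=(1+q)^2/q$ and
$k+1=(1+q+q^2)/q$. Dimensions of objects are real cyclotomic integers, hence
totally real. The number $q$ is a quotient of sums of their squares, so $q$ and
$k$ are totally positive.

Let $k'$ be a conjugate of $k$. Since $k+1$ divides $k'+1$, it divides $k-k'$.
Likewise $k+2$ divides $k-k'$. These two divisors differ by one, so their
product divides $k-k'$. As $k'+2$ is a unit multiple of $k+2$, the number
\[
\beta=\frac{k-k'}{(k+1)(k'+2)}
\]
is an algebraic integer. For positive reals $a,a'$ we have
$|a-a'|<(a+1)(a'+2)$. So every conjugate of $\beta$ has absolute value less
than one, and $\beta=0$. Thus $k$ is a rational algebraic integer.

(ii) In case (a) this follows from the theorem of Feit and Higman \cite{FH}
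that there is no finite thick generalized pentagon. In case (b), all parameters
are equal, and $k\ge3$ is an integer by (i). Consider the parabolic subcategory
of type $I_2(5)$. Its Hecke algebra has the Schur element
\[
\frac{5(k-\gamma)}{2-\gamma},\qquad\gamma=2\cos\frac{2\pi}5,
\]
by \cite[Theorem~8.3.4]{GP}. Since $2-\gamma$ is a unit multiple of $\sqrt5$,
Lemma~\ref{lem:schur} shows that $k-\gamma$ is a $d$-number. It therefore
divides the difference between itself and its conjugate, which is $\pm\sqrt5$.
But its norm is $k^2+k-1\ge11$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tits}]
In case (a), Tits's theorem \cite[Chapter~11]{Tits} identifies a finite thick
building of type ADE and rank at least three with the building of the Chevalley
group over a finite field. The panels show that this field has $q$ elements. In
case (b), the value of $q$ is given by Theorem~\ref{thm:arithmetic}. The
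generic degree attached to a Schur element $c$ is
$c^{-1}\sum_wq_w=\dim\cC/(c\dim\cB)$. Now apply Lemma~\ref{lem:schur} and
\cite[Theorem~2.13]{O15}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
Here $\cZ(\cB)=\Vec$, and $U_s=n_s\one$, where $n_s$ is the number of nonunit
simple objects of $\cA_s$. We use \eqref{eq:alternative}.

If every vertex is classical, then $n_s=q_s=\sum_{X\in\Irr\cC_s}d(X)^2$. So the
seeds are pointed. They generate $\cC$, and hence $\cC\simeq\Vec_G^\omega$. Put
$\delta(g,g')=w$ when $g^{-1}g'\in\cC_w$. Definition~\ref{def:bruhat} says that
this makes $G$ a building, on which $G$ acts simply transitively.

Otherwise every seed has two simple objects. By Ostrik's classification
\cite{O03}, a pseudo-unitary fusion category with two simple objects is pointed
or is $\Fib$. Thickness excludes the first possibility. So $\cC$ is generated
by distinct Fibonacci objects, and its fusion rules are the Hecke rules of $W$
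by Lemma~\ref{lem:cells}. By \cite[Corollary~1.7]{HL}, such a fusion category
has type ADE and is equivalent to $\cC_0(W)$.
\end{proof}

\section{Simultaneous realization of pairwise composites}\label{sec:realization}
We now take the data of Theorem~\ref{thm:realization}, with no positivity
assumption. Let $W$ be the Coxeter group of $(m_{st})$. The right descents of
an element generate a finite subgroup. By \eqref{eq:npc}, each element
therefore has at most two right descents, and if it has two, $s$ and $t$, then
$m_{st}<\infty$. We write $\cA_J$ for any of the categories $\cA_s$ and
$\cA_{st}$.

\subsection{The universal category}
Consider the linear strict monoidal category with the following presentation.
Its generating objects are symbols $[X]_J$ for $X\in\cA_J$. Its generating
morphisms are the morphisms of the $\cA_J$, together with isomorphisms
\[
[X]_J[Y]_J\to[X\otimes Y]_J,\qquad \one\to[\one]_J,\qquad [X]_s\to[X]_{st}.
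\]
The relations say that each $[-]_J$ is a linear monoidal functor, and that the
last maps are monoidal natural isomorphisms. Let $\cU$ be its completion under
finite direct sums and summands. It is rigid, since the generating objects have
duals.

By construction, a compatible family of monoidal functors from the $\cA_J$ to
an additive idempotent-complete linear monoidal category extends to $\cU$. In
particular, compatible actions of the $\cA_J$ on a semisimple category give an
action of $\cU$. A functor with compatible $\cA_J$-module structures is then a
$\cU$-module functor. What needs proof is that $\cU$ is semisimple and does not
collapse.

\subsection{Short words}
Fix a pair $s,t$ with $m=m_{st}<\infty$. The \emph{colour} of a letter in an
alternating word is the seed containing it.

\begin{lemma}\label{lem:words}
Let $x,x'$ be alternating words in $\cA_{st}$, possibly empty.
\begin{enumerate}
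\item Suppose that both have length at most $m$, and that they end in the same
colour if both have length $m$. Then $\dim\Hom(x,x')=\delta_{x,x'}$.
\item Suppose that both have length at most $m-1$, and that neither begins with
the colour $r\in\{s,t\}$. Then $(x'\otimes x^*)_{\cA_r}=\delta_{x,x'}\one$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the two middle letters of $x'\otimes x^*$ have the same colour, decompose
their product, and repeat this on the unit summand if there is one. This writes
$x'\otimes x^*$ as the sum of $\delta_{x,x'}\one$ and nonempty alternating
words $z$.

In (i), each $z$ has length at most $2m-1$, so it does not contain $\one$.

In (ii), each $z$ has length at most $2m-2$, and at least one of its end
letters does not have colour $r$. Again $z$ does not contain $\one$. Suppose it
contained a nonunit simple $a\in\cA_r$. Placing $a^*$ next to that end letter
would give an alternating word of length at most $2m-1$ containing $\one$,
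contrary to the angle condition.
\end{proof}

\subsection{A semisimple module category}

\begin{proposition}\label{prop:module}
There are a semisimple right $\cU$-module category
$\cM=\bigoplus_{w\in W}\cM_w$, a simple object $o\in\cM_e$, and a module
functor $\Gamma\colon\cM\to\cU$ with $\Gamma(o)=\one$, such that
$X\mapsto o\otimes X$ is fully faithful on each $\cA_J$.
\end{proposition}
\begin{proof}
For $R\subset W$ write $\cM_R=\bigoplus_{v\in R}\cM_v$. Start with
$\cM_e=\Vec$, $o=\CC$ and $\Gamma(o)=\one$. By induction on $\ell(w)$ we
construct $\cM_w$, the functor $\Gamma$ on $\cM_w$, and the following data.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=3.2em]
\item For each right descent $r$ of $w$, an action of $\cA_r$ on
$\cM_{wr}\oplus\cM_w$ such that the action functor
$\cM_{wr}\boxtimes\cA_r\to\cM_{wr}\oplus\cM_w$ is fully faithful.
\item If $w$ has two right descents $s,t$, an action of $\cA_{st}$ on
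$\cM_{wW_{\{s,t\}}}$, with isomorphisms between its restrictions to the seeds
and the actions in (M1).
\item Compatible module functor structures on $\Gamma$ for these actions.
\end{enumerate}
Each coset of a finite standard parabolic subgroup has a unique longest
element. So each such coset receives its action exactly once, and the completed
induction gives compatible actions of all the $\cA_J$ on $\cM$.

The complement of a submodule is a submodule, by rigidity. Thus (M1) gives a
decomposition of $\cA_r$-module categories
\begin{equation}\label{eq:panel}
\cM_{wr}\oplus\cM_w\simeq(\cM_{wr}\boxtimes\cA_r)\oplus\cN_{w,r},
\qquad\cN_{w,r}\subset\cM_w.
\end{equation}

\emph{One descent $r$.} Define $\cM_w$ to be the complement of
$\cM_{wr}\boxtimes\one$ in $\cM_{wr}\boxtimes\cA_r$, and put
$\Gamma(n\boxtimes a)=\Gamma(n)\otimes a$. Here $\cN_{w,r}=0$.

\emph{Two descents $s,t$.} Let $R=wW_{\{s,t\}}$, with shortest element $g$. Put
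$R^\circ=R\setminus\{w\}$ and $m=m_{st}$. Each $v\in R^\circ\setminus\{g\}$ has
exactly one descent $r(v)$ in $\{s,t\}$. Put $\cN_v=\cN_{v,r(v)}$ and
$\cN_g=\cM_g$, and form the semisimple $\cA_{st}$-module category
\[
\cI=(\cN_g\boxtimes\cA_{st})\oplus
\bigoplus_{v\in R^\circ\setminus\{g\}}\cN_v\boxtimes_{\cA_{r(v)}}\cA_{st}.
\]
Define $\Phi\colon\cM_{R^\circ}\to\cI$ by ascending the two sides of the polygon
$R$ from $g$. On each $\cN_v$, put $\Phi(n)=n\boxtimes\one$. On the free
summand in \eqref{eq:panel} for $(v,r(v))$, put
$\Phi(n\boxtimes a)=\Phi(n)\otimes a$. Then $\Phi$ is a module functor on every
pair $\{vr(v),v\}$.

Fix $r\in\{s,t\}$. Consider the simple objects of $\cM_{R^\circ}$ together with
those of $\cM_{wr}\boxtimes\cA_r$. Iterating \eqref{eq:panel} writes each of
them uniquely as $n\otimes x$. Here $n$ is a simple object of some $\cN_v$, and
$x$ is an alternating word whose colours ascend from $v$. The corresponding
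object of $\cI$ is $n\boxtimes x$. If $v=g$, then $x$ has length at most $m$,
and it ends in colour $r$ if it has length $m$. If $v\ne g$, then $x$ has
length at most $m-1$ and does not begin with colour $r(v)$. By
\eqref{eq:induced} and Lemma~\ref{lem:words}, these objects of $\cI$ are simple
and pairwise nonisomorphic.

Hence $\Phi$ is fully faithful, and so is $\cM_{wr}\boxtimes\cA_r\to\cI$.
Define $\cM_w$ to be the complement of the image of $\Phi$. Then $\Phi$ extends
to an equivalence $\cM_R\simeq\cI$, along which we transport the action of
$\cA_{st}$. The set $R\setminus\{wr,w\}$ is a union of pairs $\{vr,v\}$ on
which $\Phi$ is an $\cA_r$-module functor. This identifies the new action of
$\cA_r$ with the old one there. The complement $\cM_{wr}\oplus\cM_w$ is a
submodule, and we give it the new action. This establishes (M1) and (M2).

By the universal property of induced modules,
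$\Gamma'(n\boxtimes x)=\Gamma(n)\otimes x$ defines an $\cA_{st}$-module functor
$\Gamma'\colon\cI\to\cU$. There is an evident isomorphism
$\Gamma'\Phi\cong\Gamma$ on each $\cN_v$, which respects the action of
$\cA_{r(v)}$ when $v\ne g$. A natural isomorphism on $\cM_{vr}$ extends
uniquely to an isomorphism of module functors on $\cM_{vr}\boxtimes\cA_r$.
Ascending from $g$ again, we obtain $\Gamma'\Phi\cong\Gamma$ on
$\cM_{R^\circ}$, compatibly with all the module structures defined so far. So
$\Gamma'$ extends $\Gamma$ to $\cM_w$ and supplies (M3). This completes the
induction.

Finally, $\cM_e\oplus\cM_s$ is the regular $\cA_s$-module. For
$R=W_{\{s,t\}}$, every $v\in R^\circ\setminus\{e\}$ has only one descent in
$S$. So $\cN_v=0$ and $\cI=\cA_{st}$. This proves the last assertion.
\end{proof}

\subsection{Recovering the tensor category}
\begin{proof}[Proof of Theorem~\ref{thm:realization}]
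Let $E\colon\cU\to\cM$ be the functor $E(X)=o\otimes X$. Since $\Gamma$ is a
module functor with $\Gamma(o)=\one$, we have $\Gamma E\cong\mathrm{Id}$. So
$E$ is faithful, and $\End_\cU(X)$ is a quotient of the finite-dimensional
semisimple algebra $\End_\cM(EX)$. As $\cU$ is additive and idempotent
complete, it is semisimple with finite-dimensional Hom spaces. Its unit is
simple because $o$ is.

The composite $\cA_J\to\cU\to\cM$ is fully faithful and $E$ is faithful. Hence
$\cA_J\to\cU$ is fully faithful. This proves (i).

Any other composite satisfying (i) receives a dominant tensor functor from
$\cU$, compatible with the embeddings. Tensor functors between tensor
categories are faithful. If the marked fusion rules agree, then the Hom spaces
between words in the seeds have equal dimensions in the two categories, so the
functor is an equivalence. This proves (ii).

By (M1), $E$ sends a product of nonunit simple objects along a reduced word for
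$w$ to a simple object of $\cM_w$. These products are therefore simple, and
nonisomorphic for different $w$. If $|S|\ge3$, then $W$ is infinite by
\eqref{eq:npc}. This proves (iii).

For (iv), construct $\cM$ from $C^*$-module categories. The algebras defining
the induced modules are then $Q$-systems, and $\Phi$ is a $*$-functor with
unitary module constraints. The presentation of $\cU$ carries an involution in
which the generating isomorphisms are unitary. On words in the generators, $E$
is a faithful $*$-functor into a $C^*$-category, so this involution is
positive. Every idempotent in a finite-dimensional $C^*$-algebra is similar to
a projection. Hence the completion $\cU$ is unitary.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The hypotheses}
Theorem~\ref{thm:dichotomy} fails in rank one, since every proper inclusion of
fusion categories is a Bruhat decomposition of type $A_1$. Deligne products
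then show that irreducibility is needed. So is thickness: for any fusion
category $\cA\ne\Vec$, the wreath product $(\cA\boxtimes\cA)\rtimes\ZZ/2$ has a
Bruhat decomposition of type $B_2$ with seeds $\cA$ and $\Vec_{\ZZ/2}$.

Condition \eqref{eq:npc} cannot be omitted, even for pointed seeds. Let $a$
have order three, and let $g,h$ be involutions. Require that $g$ commute with
$a$, that $h$ invert $a$, and that $g,h$ generate $S_3$. The angles are
$\pi/2$, $\pi/2$ and $\pi/3$. No simultaneous realization exists, because $g$
and $h$ are conjugate in $S_3$ and so must act in the same way on
$\langle a\rangle$.

\subsection{What remains open here}
Over a nontrivial base, our results give necessary conditions. We do not
classify the categories in case (b), and we do not construct examples of rank
at least two with $k>3$. In rank one, a near-group category of type $G+|G|$ has
$q+q^{-1}=|G|+2$ over its pointed part \cite{EG}. Radchenko and Wheeler
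\cite{RW} construct categories with these fusion rules for every cyclic group
$G$. These are the natural candidates for seeds with $k>3$.

For a vertex lying on no edge of exponent three, we have shown in case (b) only
that $q_s$ is a unit. In rank at least three this concerns a single vertex, the
one at the end of the edge labelled $4$ in type $B_n$.

\end{document}
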